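\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\G}{G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Ground states of the conformal Dirac-Einstein equations]
{Ground states of the conformal Dirac-Einstein equations on three-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} We consider the conformal Dirac-Einstein equations with chiral bag
boundary conditions on a compact three-manifold of positive Yamabe invariant. We show that the
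Aubin-type inequality of Borrelli, Maalaoui and Martino is strict unless the manifold is conformal
to the hemisphere, so that a ground state always exists. Both statements are proved for every
prescribed constant mean curvature of the boundary. The spinorial part of the ground states is
non-zero below a positive threshold for this constant, and zero above it. We also obtain the strict
inequality and the existence of ground states on closed three-manifolds.

\section{Introduction and main results}

The Dirac-Einstein functional couples the total scalar curvature of a metric with the Dirac action
of a spinor field. When the metric varies in a conformal class, its critical points solve a system
with critical growth, which is closely related to the Yamabe equation. The Yamabe problem was solved
in two steps. One first shows that a minimizer exists if the Yamabe invariant lies strictly below
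that of the sphere, and then one verifies this strict inequality, see \cite{LP}. In dimension three
the second step is due to Schoen \cite{Sc}, and to Escobar \cite{E1} in the presence of a boundary.
The purpose of this paper is to carry out the second step for the three-dimensional Dirac-Einstein
system.

Let $(M,g)$ be a compact, connected, oriented Riemannian three-manifold with boundary, with a fixed
spin structure. We denote by $R_g$ the scalar curvature, by $h_g$ the mean curvature of $\partial M$
and by $\nu$ the outward normal. Let $D_g$ be the Dirac operator on the spinor bundle $\Sigma M$ and
let $\B^+\psi=0$ be the chiral bag boundary condition (see Section \ref{sec:prel}). We set
\[
Q(u)=\int_M|\nabla u|^2+\frac{R_g}{8}u^2\,dv_g+\frac12\int_{\partial M}h_gu^2\,d\sigma_g,
\qquad \beta(u)=\int_{\partial M}u^4\,d\sigma_g ,
\]
and we consider the Yamabe invariant and its trace version,
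\[
Y(M,\partial M,[g])=\inf_{u\neq0}\frac{Q(u)}{\|u\|_{L^6}^2},\qquad
Y_\partial=\inf_{\beta(u)\ne0}\frac{Q(u)}{\beta(u)^{1/2}} .
\]
Given $b\in\R$, the energy is defined on $\mathcal H=H^1(M)\times H^{1/2}_+(\Sigma M)$ by
\[
E^b(u,\psi)=J_b(u)+\frac12\int_M\langle D_g\psi,\psi\rangle-u^2|\psi|^2\,dv_g,
\qquad J_b(u)=\frac12Q(u)-\frac b4\beta(u).
\]
With $L_g=-\Delta_g+\frac18R_g$, its Euler-Lagrange system is
\begin{equation}\label{eq:sys}
\begin{cases}
L_gu=|\psi|^2u,\qquad D_g\psi=u^2\psi&\text{on }M,\\[1mm]
\partial_\nu u+\frac12h_gu=bu^3,\qquad \B^+\psi=0&\text{on }\partial M.
\end{cases}
\end{equation}
For $u>0$, the system says that $\bar g=u^4g$ and $\bar\psi=u^{-2}\psi$ satisfy
$D_{\bar g}\bar\psi=\bar\psi$, $R_{\bar g}=8|\bar\psi|^2$ and $h_{\bar g}=2b$.

On closed three-manifolds, Maalaoui and Martino \cite{MM1} described the Palais-Smale sequences and
found a solution under the assumption of a strict Aubin-type inequality. The ground state bubbles
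were classified in \cite{BM}. Problem \eqref{eq:sys} was introduced by Borrelli, Maalaoui and
Martino \cite{BMM}, who analyzed the bubbling for $b\ge0$. For $b=0$ and positive Yamabe invariant,
they defined a conformal constant $\tilde Y$, recalled in \eqref{eq:Ytilde} below, and proved in
\cite[Theorem 1.6]{BMM} that
\begin{equation}\label{eq:aubin}
\tilde Y(M,\partial M,[g])\le\tilde Y(\Sph^3_+,\partial\Sph^3_+,[g_0]),
\end{equation}
and that a ground state exists \emph{provided that} \eqref{eq:aubin} is strict. More recently,
Maalaoui and Martino \cite{MM2} proved the strict inequality for a non-local Dirac equation on closed
manifolds of dimension $n\ge4$. That equation is the Dirac-Einstein system when $n=4$. In dimension
three, the unconditional existence theorems known to us concern perturbations of the problem on the
round sphere \cite{GMM,XXY}.

We first define an energy level for every $b$. Given $u\in H^1(M)$, let $1/\kappa(u)$ be the
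smallest $\lambda>0$ for which $D_g\psi=\lambda u^2\psi$ has a non-zero solution in
$H^{1/2}_+(\Sigma M)$, with $\kappa(u)=0$ if there is no such $\lambda$. We put $\theta_b(0)=0$ and
\begin{equation}\label{eq:cb}
\theta_b(u)=\max\Big\{\kappa(u),\frac{b\beta(u)}{Q(u)}\Big\},\qquad
\cN_b=\{u\,:\,\theta_b(u)=1\},\qquad c_b(M)=\inf_{\cN_b}J_b .
\end{equation}
The number $c_b(M)$ is a conformal invariant. We show in Section \ref{sec:red} that
$2c_0(M)=\tilde Y(M,\partial M,[g])$, and that every non-trivial solution of \eqref{eq:sys} has
energy at least $c_b(M)>0$.

\begin{definition}
A solution of \eqref{eq:sys} is a \emph{ground state} if $E^b(u,\psi)=c_b(M)$.
\end{definition}

Our first result settles the equality case in \eqref{eq:aubin} and extends the inequality to all $b$.

\begin{theorem}\label{thm:strict}
Assume that $\partial M\ne\emptyset$ and $Y(M,\partial M,[g])>0$. Then for every $b\in\R$
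\[
c_b(M)\le c_b(\Sph^3_+),
\]
with equality if and only if $(M,g)$ is conformally diffeomorphic to the round hemisphere. In
particular, on every other manifold
\[
\tilde Y(M,\partial M,[g])<\tilde Y(\Sph^3_+,\partial\Sph^3_+,[g_0])=\tfrac98\pi^2 .
\]
\end{theorem}

For $b>0$ the system also has solutions with $\psi\equiv0$, namely Escobar's scalar-flat metrics of
constant mean curvature \cite{E2}. The next result gives existence, and determines when the ground
states are of this kind.

\begin{theorem}\label{thm:exist}
Assume that $\partial M\ne\emptyset$ and $Y(M,\partial M,[g])>0$.
\begin{itemize}
\item[i)] For every $b\in\R$, problem \eqref{eq:sys} has a smooth ground state with $u>0$.
\item[ii)] If $M$ is not conformal to the hemisphere, then for each $b$ the set of ground states is
compact in $\mathcal H$.
\item[iii)] There is a number $b_*>0$ such that every ground state has $\psi\not\equiv0$ if $b<b_*$,
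and every ground state has $\psi\equiv0$ if $b>b_*$. Moreover
\[
\frac{Y_\partial^2}{2\,\tilde Y(M,\partial M,[g])}\le b_*\le
\frac{Y_\partial^2}{\tilde Y(M,\partial M,[g])} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
In the range $b\ge0$ of \cite{BMM}, the remaining hypothesis cannot be removed. Let $(u,\psi)$ be a
solution with $u>0$, and suppose that $\psi\not\equiv0$ or $b>0$. Testing the scalar equation with
the first eigenfunction of $Q$ gives $Y(M,\partial M,[g])>0$. Thus for $b=0$ a solution with $u>0$
and $\psi\not\equiv0$ exists if and only if the Yamabe invariant is positive.
\end{remark}

The same proof removes the assumption of strict inequality from the existence theorem of \cite{MM1}.

\begin{theorem}\label{thm:closed}
Let $(M,g)$ be a closed connected spin three-manifold with positive Yamabe invariant. Then
$\tilde Y(M,[g])<\tilde Y(\Sph^3,[g_0])=\frac94\pi^2$, unless $M$ is conformal to the round sphere.
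In all cases the system $L_gu=|\psi|^2u$, $D_g\psi=u^2\psi$ has a smooth ground state with $u>0$ and
$\psi\not\equiv0$.
\end{theorem}

The scalar counterpart of Theorem \ref{thm:exist} i) is the problem of Han and Li \cite{HL}, see
also \cite{CRS}. There the bubbles are spherical caps. For \eqref{eq:sys} with $b\neq0$ we have no
formula for the bubbles with $\psi\not\equiv0$, and we do not know whether they are rotationally
symmetric. We therefore construct them variationally and use only their decay. As in
\cite{Sc,E1,MM2}, the energy is lowered by a positive mass theorem, here that of Almaraz, Barbosa and
de Lima \cite{ABL}. For a bubble of scale $\eps$ the gain is of order $\eps$. In the absence of
symmetry, the second fundamental form of $\partial M$ may contribute at the same order. However, this
contribution changes sign when the bubble is rotated by a right angle, so it can be made
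non-positive.

\subsection{Outline of the paper}
Section \ref{sec:prel} fixes the setting and collects the properties of $\kappa$. In Section
\ref{sec:red} we show that the minimizers of \eqref{eq:cb} give smooth ground states, and in Section
\ref{sec:bub} we study minimizing sequences. Section \ref{sec:test} contains the energy expansion and
the construction of ground states on the hemisphere. The three theorems are proved in Section
\ref{sec:aubin}.

\section{Preliminaries and conformal covariance}\label{sec:prel}

From now on $\partial M$ may be empty, in which case boundary terms and conditions are omitted. The
Yamabe invariant is always positive. We write $\|\cdot\|_q$ for the $L^q(M)$ norm,
$\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and
$(\varphi,\psi)=\int_M\langle\varphi,\psi\rangle\,dv_g$.

\subsection{The spinor bundle and the boundary condition}
Let $SM$ be the irreducible spinor bundle, which has rank two. A chirality operator anticommutes
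with Clifford multiplication. Since the volume element acts on $SM$ as a scalar, such an operator
requires the doubled bundle
\[
\Sigma M=SM\oplus SM,\qquad X\cdot(\varphi_1,\varphi_2)=(X\cdot\varphi_1,-X\cdot\varphi_2),\qquad
\G(\varphi_1,\varphi_2)=(\varphi_2,\varphi_1).
\]
This is the bundle induced on a space-like hypersurface of a Lorentzian four-manifold, which is the
example given in \cite{BMM}, and it exists on every $M$. We use it when $\partial M\ne\emptyset$, and
we set $\B^+=\frac12(1+\nu\cdot\G)$. When $M$ is closed, all our arguments apply both to this bundle
and to $\Sigma M=SM$.

Let $\bar g=f^4g$ with $f>0$. Under the usual identification of spinor bundles we have
$D_{\bar g}(f^{-2}\psi)=f^{-4}D_g\psi$, and $\B^+$ is unchanged. Hence
$(u,\psi)\mapsto(f^{-1}u,f^{-2}\psi)$ preserves $Q$, $\beta$, $\kappa$, $E^b$ and the measure
$u^6dv_g$. Taking for $f$ the first eigenfunction of $Q$, we may and do assume that
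\[
R_g>0,\qquad h_g=0 .
\]
Then $Q^{1/2}$ is an equivalent norm on $H^1(M)$.

The condition $\B^+\psi=0$ is a local elliptic boundary condition which makes $D=D_g$ self-adjoint,
and the Lichnerowicz formula gives $\ker D=0$, see \cite{HMR}. By elliptic theory \cite{ADN},
\begin{equation}\label{eq:Lq}
D:\{\psi\in W^{1,q}:\ \B^+\psi=0\}\to L^q\quad\text{is an isomorphism for }1<q<\infty .
\end{equation}
In particular $D^{-1}$ is bounded from $L^{3/2}$ to $L^3$ and from $L^2$ to $L^6$. As in \cite{BMM},
$H^{1/2}_+(\Sigma M)$ is the domain of $|D|^{1/2}$. It embeds in $L^3$, so by duality $D^{-1}$ maps
$L^{3/2}$ continuously into it. We denote by $H^\pm$ its positive and negative spectral subspaces,
and by $P^\pm$ the corresponding projectors.

\subsection{Local coordinates}\label{sec:coord}
To a point $p\in M$ we associate a flat model $\Omega$, a round model $M'$ and a number $\omega$:
\[
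(\Omega,M',\omega)=(\R^3_+,\Sph^3_+,2\pi)\ \text{ if }p\in\partial M,\qquad
(\Omega,M',\omega)=(\R^3,\Sph^3,4\pi)\ \text{ otherwise}.
\]
The models carry the same type of spinor bundle as $M$. Around $p$ we use oriented Fermi coordinates,
respectively normal coordinates, $x=(x',x_3)\in\Omega$, and we write $B_r=\{x\in\Omega:|x|<r\}$. Then
\begin{equation}\label{eq:metric}
g^{ij}=\delta_{ij}+2x_3\Pi_{ij}+O(|x|^2),\qquad\sqrt{\det g}=1+O(|x|^2).
\end{equation}
Here $\Pi=0$ at an interior point. At a boundary point $\Pi$ is the second fundamental form, extended
by $\Pi_{i3}=\Pi_{3i}=0$. It is trace-free because $h_g=0$.

We trivialize $\Sigma M$ by the orthonormal frame $e_i=(g^{-1/2})_{ij}\partial_j$, for which
$e_3=-\nu$ on $\partial M$. Clifford multiplication by $e_i$ becomes a constant matrix $\gamma_i$,
and $\B^+$ becomes the Euclidean boundary operator. The connection coefficients at $0$ are linear in
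the first derivatives of $g$ at $0$. Hence
\begin{equation}\label{eq:Dexp}
D\psi=D_0\psi+D_1\psi+O\big(|x|^2|\nabla\psi|+|x||\psi|\big),\qquad
D_0=\gamma_i\partial_i,\quad D_1=x_3\Pi_{ij}\gamma_i\partial_j+Z(\Pi),
\end{equation}
where the constant matrix $Z(\Pi)$ is a universal linear function of $\Pi$.

\subsection{The weighted eigenvalue}
For $u\in L^6(M)$ we consider the Birman-Schwinger operator $K_u\phi=uD^{-1}(u\phi)$ on
$L^2(\Sigma M)$. This is a form of the dual approach to conformal Dirac eigenvalues used by Ammann
\cite{Am}. By H\"older's inequality,
\begin{equation}\label{eq:op}
\|vD^{-1}w\|_{op}\le C\|v\|_6\|w\|_6,\qquad\|vD^{-1}w\|_{op}\le C\|v\|_3\|w\|_\infty .
\end{equation}
Thus $K_u$ is self-adjoint and depends continuously on $u\in L^6$. It is compact for bounded $u$,
hence for all $u$. For $\lambda>0$, the relations $\phi=u\psi$ and $\psi=\lambda D^{-1}(u\phi)$ give a
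linear bijection between the solutions of $D\psi=\lambda u^2\psi$ and those of
$K_u\phi=\lambda^{-1}\phi$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(u)=\max_{\|\phi\|_2\le1}(K_u\phi,\phi).
\end{equation}
It follows that $\kappa$ is continuous on $L^6$, that $\kappa(tu)=t^2\kappa(u)$, and that
$\kappa(u)\le C\|u\|_6^2$. If $|v|\le|u|$, then $K_v=mK_um$ for a function $m$ with $|m|\le1$, so
that $\kappa(v)\le\kappa(u)$. In particular $\kappa(|u|)=\kappa(u)$.

\begin{lemma}\label{lem:kappa}
Let $v_n\rightharpoonup0$ in $H^1(M)$.
\begin{itemize}
\item[i)] For every $u\in H^1(M)$ we have $\kappa(u+v_n)\le\max\{\kappa(u),\kappa(v_n)\}+o(1)$.
\item[ii)] If $\kappa(v_n)\to1$, there is $p\in M$ such that $\limsup_n\kappa(\one_Bv_n)\ge1$ for
every neighborhood $B$ of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $\|v_n\|_3\to0$. Approximating $u$ in $L^6$ by bounded functions, we get from
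\eqref{eq:op} that $v_nD^{-1}u$ and its adjoint tend to zero in norm. The measure of
$A_n=\{|v_n|>\|v_n\|_2^{1/2}\}$ tends to zero, so $\one_{A_n}u$ and $\one_{M\setminus A_n}v_n$ tend
to zero in $L^6$. Hence, in operator norm,
\[
K_{u+v_n}=K_u+K_{v_n}+o(1)
=\one_{M\setminus A_n}K_u\one_{M\setminus A_n}+\one_{A_n}K_{v_n}\one_{A_n}+o(1).
\]
The two operators on the right act on orthogonal subspaces, and i) follows.

ii) If not, there are $\delta\in(0,1)$ and a finite open cover $\{O_i\}$ of $M$ such that
$\kappa(\one_{O_i}v_n)\le1-\delta$ for large $n$. Take smooth functions $\zeta_i$ supported in $O_i$
with $\sum\zeta_i^2=1$. The commutator
$[\zeta_i,K_{v_n}]=v_nD^{-1}(\nabla\zeta_i\,\cdot)D^{-1}v_n$ has norm at most
$C\|v_n\|_3\|v_n\|_6=o(1)$. So, uniformly for $\|\phi\|_2\le1$,
\[
(K_{v_n}\phi,\phi)=\sum_i(K_{v_n}\zeta_i\phi,\zeta_i\phi)+o(1)\le1-\delta+o(1),
\]
which is a contradiction.
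\end{proof}

\section{Regularity and reduction to a scalar problem}\label{sec:red}

For $b\ge0$, weak solutions of \eqref{eq:sys} are smooth by \cite[Theorem 3.1]{BMM}. The sign of $b$
plays no role, as the following standard argument shows. The function $u$ solves a linear problem
with potentials $|\psi|^2\in L^{3/2}(M)$ and $bu^2\in L^2(\partial M)$. The Brezis-Kato iteration
(see \cite{Ch} for the boundary case) gives $u\in L^q(M)\cap L^q(\partial M)$ for all $q<\infty$.
Then $D\psi\in L^q$ for all $q<3$, so $\psi\in L^q$ for all $q<\infty$ by \eqref{eq:Lq}. The $L^q$
and Schauder estimates now give smoothness.

The function $\theta_b$ is continuous on $H^1(M)$, homogeneous of degree two, and satisfies
$0\le\theta_b\le CQ$. We will often use the following two facts, which are immediate from the
definitions:
\begin{gather}
u\ne0,\ \ b\beta(u)\le Q(u)\ \Longrightarrow\ J_b(u)\ge\tfrac14Q(u)\ \text{ and }\ t\mapsto J_b(tu)
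\text{ increases strictly on }[0,1];\label{eq:F1}\\
T>0,\ \ \theta_b(Tu)\ge1\ \Longrightarrow\ c_b(M)\le\max_{0\le t\le T}J_b(tu).\label{eq:F2}
\end{gather}
On $\cN_b$ we thus have $4J_b\ge Q\ge1/C$. Hence $c_b(M)>0$ and minimizing sequences are bounded.
Taking $T$ large in \eqref{eq:F2}, we also get
\begin{equation}\label{eq:esc}
c_b(M)\le\frac{Q(w)^2}{4b\beta(w)}\qquad\text{whenever }b\beta(w)>0 .
\end{equation}

\begin{proposition}\label{prop:red}
Every non-trivial solution of \eqref{eq:sys} satisfies $E^b(u,\psi)\ge c_b(M)$. If equality holds,
then $u\in\cN_b$ and $u$ minimizes $J_b$ on $\cN_b$. Conversely, if the infimum $c_b(M)$ is attained,
then there is a smooth ground state with $u>0$.
\end{proposition}

\begin{proof}
A non-trivial solution has $u\ne0$, because $\ker D=0$. Testing the equations with $(u,\psi)$ gives
\begin{equation}\label{eq:nehari}
Q(u)-b\beta(u)=\int_Mu^2|\psi|^2dv_g\ge0,\qquad E^b(u,\psi)=J_b(u).
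\end{equation}
If $\psi\ne0$ then $\kappa(u)\ge1$, and if $\psi=0$ then $b\beta(u)=Q(u)$. In both cases
$\theta_b(u)\ge1$, and the first two claims follow from \eqref{eq:F1}.

Now let $u$ be a minimizer. Replacing it by $|u|$, we can assume $u\ge0$. If $b\beta(u)=Q(u)$, then
equality holds in \eqref{eq:esc} at $w=u$. The Euler-Lagrange equation of that quotient says that
$(u,0)$ solves \eqref{eq:sys}.

Otherwise $m=Q(u)-b\beta(u)>0$ and $\kappa(u)=1$. Choose $\psi_0$ with $D\psi_0=u^2\psi_0$ and
$\|u\psi_0\|_2=1$, and let $k(w)=(K_w(u\psi_0),u\psi_0)$. This is a continuous quadratic form on
$H^1(M)$, and
\[
k\le\kappa,\qquad k(u)=1,\qquad dk(u)v=2\int_Muv|\psi_0|^2dv_g .
\]
For $w$ close to $u$, the function $\bar w=k(w)^{-1/2}w$ satisfies $\theta_b(\bar w)\ge1$ and
$b\beta(\bar w)<Q(\bar w)$. By \eqref{eq:F1} and \eqref{eq:F2}, $J_b(\bar w)\ge c_b(M)=J_b(u)$. We
differentiate at $w=u$ and use $dJ_b(u)u=m$ to get
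\[
dJ_b(u)v=m\int_Muv|\psi_0|^2dv_g\qquad\text{for all }v\in H^1(M).
\]
So $(u,\sqrt m\,\psi_0)$ solves \eqref{eq:sys}. In both cases the solution is smooth and has energy
$c_b(M)$. Finally, $u>0$ by the strong maximum principle and Hopf's lemma.
\end{proof}

The conformal constant of \cite{MM1,BMM} is
\begin{equation}\label{eq:Ytilde}
\tilde Y=\inf\big\{Q(u)I(\psi)\ :\ u\psi\not\equiv0,\ I(\psi)>0,\
P^-(D\psi-I(\psi)u^2\psi)=0\big\},\qquad I(\psi)=\frac{(D\psi,\psi)}{\|u\psi\|_2^2},
\end{equation}
where $(u,\psi)\in\mathcal H$ and the last constraint is understood by testing against $H^-$.

\begin{lemma}\label{lem:Y}
We have $\tilde Y=\inf\{Q(u)/\kappa(u):\kappa(u)>0\}=2c_0(M)$.
\end{lemma}

\begin{proof}
The second equality holds by homogeneity. If $\kappa(u)>0$, a non-zero solution of
$D\psi=\kappa(u)^{-1}u^2\psi$ is admissible in \eqref{eq:Ytilde} and has $I(\psi)=1/\kappa(u)$. It
remains to show that $\kappa(u)\ge1/I(\psi)$ for every admissible pair.

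For $s\ge0$, the form $q_s(\varphi)=(D\varphi,\varphi)-s\|u\varphi\|_2^2$ is uniformly negative
definite on $H^-$. Multiplication by $u$ is compact from $H^{1/2}_+$ to $L^2$. Therefore the form
$\hat q_s(\varphi)=\max_{\chi\in H^-}q_s(\varphi+\chi)$ on $H^+$ is represented by $1+C_s$, where
$C_s$ is compact, norm-continuous in $s$, and $C_0=0$. Admissibility gives $P^+\psi\ne0$ and
$\hat q_{I(\psi)}(P^+\psi)=q_{I(\psi)}(\psi)=0$. Hence, for some $s\in(0,I(\psi)]$, the bottom of the
spectrum of $1+C_s$ is zero, and it is an eigenvalue. Adding to an eigenvector its maximizer $\chi$,
we obtain a non-zero solution of $D\varphi=su^2\varphi$. So $\kappa(u)\ge1/s\ge1/I(\psi)$.
\end{proof}

Let $M'$ be $\Sph^3$ or $\Sph^3_+$, with volume $V=2\pi^2$ or $V=\pi^2$. For smooth $u>0$, the sharp
Sobolev inequality \cite{LP,E1} and the Hijazi inequality \cite{Hi,Ra} read
\[
Q(u)\ge\tfrac34V^{2/3}\|u\|_6^2,\qquad|\lambda|\,\|u\|_6^2\ge\tfrac32V^{1/3}
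\quad\text{for every eigenvalue $\lambda$ of }D_{u^4g_0}.
\]
Equality holds for $u=1$ and $\lambda=\frac32$. By density $Q\ge\frac98V\kappa$ on $H^1(M')$, so that
\begin{equation}\label{eq:models}
c_0(\Sph^3_+)=\tfrac9{16}\pi^2,\qquad c_b(\Sph^3)=\tfrac98\pi^2 .
\end{equation}
The second value depends neither on $b$ nor on the choice of bundle. It is the energy of the solution
given by $u=\sqrt{3/2}$ and a $(-\frac12)$-Killing spinor with $|\psi|^2=\frac34$.

\section{Bubbling of minimizing sequences}\label{sec:bub}

We first show that a minimizing sequence can lose compactness only if its weak limit is zero.

\begin{lemma}\label{lem:dich}
Let $u_n\in\cN_b$, $J_b(u_n)\to c_b(M)$ and $u_n\rightharpoonup u\ne0$. Then $u_n\to u$ in $H^1(M)$,
and $u$ is a minimizer.
\end{lemma}

\begin{proof}
Let $v_n=u_n-u$ and suppose that $Q(v_n)\to q>0$ along a subsequence. We can assume that
$\beta(v_n)$ converges and that $\theta_b(v_n)\to\bar\theta$. Weak convergence and the Brezis-Lieb
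lemma give
\[
Q(u_n)=Q(u)+Q(v_n)+o(1),\qquad\beta(u_n)=\beta(u)+\beta(v_n)+o(1).
\]
Together with Lemma \ref{lem:kappa} i), this yields $1\le\max\{\theta_b(u),\bar\theta\}$. Let
$t=\max\{\theta_b(u),\bar\theta\}^{-1/2}\le1$. By \eqref{eq:F1},
\[
c_b(M)\ge\lim J_b(tu_n)=J_b(tu)+\lim J_b(tv_n).
\]
Both $\theta_b(tu)$ and $\lim\theta_b(tv_n)$ are at most $1$, so the two terms on the right are at
least $t^2Q(u)/4>0$ and $t^2q/4>0$ respectively. One of $\theta_b(tu)$ and $\lim\theta_b(tv_n)$
equals $1$, so one of the two terms is at least $c_b(M)$. This is a contradiction.
\end{proof}

When the weak limit is zero, at least the energy of a round model concentrates at one point.

\begin{proposition}\label{prop:conc}
Let $u_n\in\cN_b$, $u_n\rightharpoonup0$, $J_b(u_n)\to c$, and let
$|\nabla u_n|^2dv_g\rightharpoonup\mu$ as measures. Then there is a point $p\in M$, with round model
$M'$, such that
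\[
c\ge c_b(M')+\tfrac14\mu(M\setminus\{p\}).
\]
\end{proposition}

\begin{proof}
Up to a subsequence, $u_n^4d\sigma_g\rightharpoonup\tau$. For smooth $\chi$ we have
$Q(\chi u_n)\to\int\chi^2d\mu$ and $\beta(\chi u_n)\to\int\chi^4d\tau$. In particular
\[
c=\tfrac12\mu(M)-\tfrac b4\tau(M)\ge\tfrac14\mu(M)>0 .
\]
The trace inequality gives $(\int\chi^4d\tau)^{1/2}\le C\int\chi^2d\mu$. By Lions' lemma
\cite[Lemma 1.2]{Li}, $\tau$ is then purely atomic and each of its atoms is an atom of $\mu$. For
$p\in M$ we write $\mu_p=\mu(\{p\})$, $\tau_p=\tau(\{p\})$ and
\[
e_p=\max_{0\le t\le1}\Big(\frac{t^2}2\mu_p-\frac{bt^4}4\tau_p\Big).
\]
Let $0\le\chi_r\le1$ be a cut-off function around $p$, supported in $B_r$ and equal to $1$ on
$B_{r/2}$.

\smallskip
\emph{Step 1. There is a point $p$ such that}
\begin{equation}\label{eq:step1}
c\ge e_p+\tfrac14\mu(M\setminus\{p\}),\qquad
\liminf_{r\to0}\,\limsup_{n\to\infty}\theta_b(\chi_ru_n)\ge1 .
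\end{equation}
If $b\tau_p\ge\mu_p>0$ for some $p$, then $e_p\le\mu_p/4$ and both properties hold at this point.
Otherwise $b\tau_p<\mu_p$ at every atom of $\tau$, so that $b\tau\le\mu$ and $b\tau(M)<\mu(M)$. From
$b\tau\le\mu$ we get $e_p=\frac12\mu_p-\frac b4\tau_p$ and the first property, at every point. From
$b\tau(M)<\mu(M)$ we get $\kappa(u_n)=1$ for large $n$. The point given by Lemma \ref{lem:kappa} ii)
then has the second property, by the monotonicity of $\kappa$.

Since $\theta_b\le CQ$, \eqref{eq:step1} also implies $\mu_p>0$.

\smallskip
\emph{Step 2. At this point $c_b(M')\le e_p$.}
We use the coordinates and frames of Section \ref{sec:coord} on $M$ and on $M'$ to regard $B_{2r}$ as
a subset of both manifolds. A prime marks the quantities computed on $M'$. Below, $C$ is independent
of $r$ and $n$, and $o(1)$ refers to $n\to\infty$ with $r$ fixed. For $w_n=\chi_ru_n$,
\eqref{eq:metric} gives
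\begin{equation}\label{eq:transp}
|Q'(w_n)-Q(w_n)|+|\beta'(w_n)-\beta(w_n)|\le Cr+o(1).
\end{equation}
Let $\phi_n$ attain the maximum in \eqref{eq:kappa} for $w_n$, and put $f_n=w_n\phi_n$ and
$\varphi_n=D^{-1}f_n$. Then $\|f_n\|_{3/2}\le C$ and $\|f_n\|_1\to0$, so $f_n\rightharpoonup0$ in
$L^{3/2}$. By \eqref{eq:Lq} and Rellich's theorem, $\|\nabla\varphi_n\|_{3/2}\le C$ and
$\|\varphi_n\|_{3/2}\to0$. The spinor $\chi_{2r}\varphi_n$ satisfies the boundary condition on $M'$,
and \eqref{eq:Dexp} gives
\[
\|D'(\chi_{2r}\varphi_n)-f_n\|_{3/2}\le Cr+o(1).
\]
Hence $\|(D')^{-1}f_n-\chi_{2r}\varphi_n\|_3\le Cr+o(1)$. Pairing with $f_n$ and using
\eqref{eq:kappa} on $M'$, we find $\kappa'(w_n)\ge\kappa(w_n)-Cr-o(1)$. Since
$\lim Q(w_n)\ge\mu_p>0$, this and \eqref{eq:transp} give
\[
\theta_b'(w_n)\ge\theta_b(w_n)-Cr-o(1).
\]
Fix $T>1$. By \eqref{eq:step1}, for every small $r$ we have $\theta'_b(Tw_n)\ge1$ for infinitely many
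$n$. For those $n$, \eqref{eq:F2} gives
$c_b(M')\le\max_{0\le t\le T}\big(\frac{t^2}2Q'(w_n)-\frac{bt^4}4\beta'(w_n)\big)$. We conclude by
letting $n\to\infty$, then $r\to0$, and then $T\to1$.
\end{proof}

\section{Test functions and ground-state bubbles}\label{sec:test}

\subsection{The Green's function}
Fix $p\in M$ and a radial cut-off function $\eta$, supported in the coordinate patch and equal to $1$
on some $B_{r_0}$. At a non-umbilic boundary point, the Green's function contains a non-constant term
of degree zero; compare \cite{AQW}. We set
\[
\Gamma_0(x)=\Pi(x,x)\Big(\frac{x_3}{2|x|^3}+\frac1{4(|x|+x_3)^2}\Big),
\]
with $\Gamma_0=0$ if $p$ is an interior point.

\begin{lemma}\label{lem:green}
There are a positive function $\Gamma\in C^\infty(M\setminus\{p\})$ and a constant $A$ such that
$L_g\Gamma=0$ on $M\setminus\{p\}$, $\partial_\nu\Gamma=0$ on $\partial M\setminus\{p\}$, and near $p$
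\begin{equation}\label{eq:green}
\Gamma=|x|^{-1}+\Gamma_0+A+w,\qquad|\nabla^kw|\le C|x|^{\frac12-k}\quad(k=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi$ is trace-free, $x_3\Pi(x,x)$ is a harmonic cubic polynomial. The function
$\Pi(x,x)(|x|+x_3)^{-2}$ is a harmonic polynomial in the stereographic coordinate $x'/(|x|+x_3)$ of
$x/|x|\in\Sph^2$, so it is harmonic in $\R^3_+\setminus\{0\}$. Hence
\[
\Delta\Gamma_0=-6x_3\Pi(x,x)|x|^{-5}=-2x_3\Pi_{ij}\partial_i\partial_j|x|^{-1},\qquad
\partial_3\Gamma_0|_{x_3=0}=0 .
\]
By \eqref{eq:metric},
$\Delta_g=\Delta+2x_3\Pi_{ij}\partial_i\partial_j+O(|x|^2)\partial^2+O(|x|)\partial$. Thus
$\eta(|x|^{-1}+\Gamma_0)$ satisfies the Neumann condition, and its image $f$ under $L_g$ on
$M\setminus\{p\}$ satisfies $|\nabla^kf|\le C_k|x|^{-1-k}$. In particular $f\in L^2(M)$. Let
$v\in H^2(M)\subset C^{0,1/2}(M)$ solve $L_gv=-f$, $\partial_\nu v=0$, and put
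\[
\Gamma=\eta(|x|^{-1}+\Gamma_0)+v,\qquad A=v(p),\qquad w=v-A .
\]
Then $|w|\le C|x|^{1/2}$, and the Schauder estimates on rescaled annuli give the bounds on the
derivatives. Since $R_g>0$ and $\Gamma\to+\infty$ at $p$, the maximum principle and Hopf's lemma give
$\Gamma>0$.
\end{proof}

\subsection{The energy expansion}
The following is the main estimate of the paper. It requires no symmetry of the model solution.

\begin{proposition}\label{prop:test}
Let $p\in M$ and let $\Gamma$ be as in Lemma \ref{lem:green}, with $A>0$. Suppose that on the round
model $M'$ of $p$ the system \eqref{eq:sys} has a smooth solution with positive scalar part and
energy $c'$. Then $c_b(M)<c'$.
\end{proposition}

By stereographic projection, the model solution becomes a pair $(U,\Psi)$ with
\[
-\Delta U=|\Psi|^2U,\quad D_0\Psi=U^2\Psi\ \text{ in }\Omega,\qquad
\partial_\nu U=bU^3,\quad\B^+\Psi=0\ \text{ on }\partial\Omega .
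\]
The solution is smooth, and its scalar part is positive, at the center of the projection. So there is
$a>0$ such that, as $|x|\to\infty$,
\begin{equation}\label{eq:decay}
U=\frac a{|x|}+O(|x|^{-2}),\qquad\nabla U=-\frac{ax}{|x|^3}+O(|x|^{-3}),\qquad
|\Psi|+|x||\nabla\Psi|=O(|x|^{-2}).
\end{equation}
Integrating the equation for $U$ over $B_R$ and letting $R\to\infty$, we get
\begin{equation}\label{eq:flux}
\int_\Omega U|\Psi|^2+b\int_{\partial\Omega}U^3=\omega a .
\end{equation}
We also set
\[
P=\int_\Omega U^2|\Psi|^2=\int_\Omega\langle D_0\Psi,\Psi\rangle
=\int_\Omega|\nabla U|^2-b\int_{\partial\Omega}U^4 .
\]

Let $U_\eps=\eps^{-1/2}U(\cdot/\eps)$ and $\Psi_\eps=\eps^{-1}\Psi(\cdot/\eps)$. As in the scalar
constructions of \cite{Sc,Dr}, we correct the bubble by the regular part $H=\Gamma-\eta|x|^{-1}$ of
the Green's function, and we define
\[
u_\eps=\eta U_\eps+a\sqrt\eps\,H,\qquad\psi_\eps=\eta\Psi_\eps,\qquad
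r_\eps=D\psi_\eps-u_\eps^2\psi_\eps .
\]
The function $H$ is bounded and $|\nabla H|\le C/|x|$ near $p$, so $u_\eps\in H^1(M)$. The spinor
$\psi_\eps$ is smooth and satisfies the boundary condition. With $\varrho=\eps+|x|$, we have
\begin{equation}\label{eq:bounds}
U_\eps+\varrho|\nabla U_\eps|\le C\sqrt\eps\,\varrho^{-1},\qquad
|\Psi_\eps|+\varrho|\nabla\Psi_\eps|\le C\eps\varrho^{-2}.
\end{equation}

\begin{lemma}\label{lem:exp}
There are linear functions $\ell_1,\dots,\ell_4$ of the matrix $\Pi$, determined by $(U,\Psi)$ alone,
such that as $\eps\to0$
\begin{align}
Q(u_\eps)&=\int_\Omega|\nabla U|^2+\eps\big(\omega a^2A+\ell_1(\Pi)\big)+o(\eps),\label{eq:e1}\\
\beta(u_\eps)&=\int_{\partial\Omega}U^4
+\eps\Big(4aA\int_{\partial\Omega}U^3+\ell_2(\Pi)\Big)+o(\eps),\label{eq:e2}\\
\|u_\eps\psi_\eps\|_2^2&=P+\eps\Big(2aA\int_\Omega U|\Psi|^2+\ell_3(\Pi)\Big)+o(\eps),\label{eq:e3}\\
(D\psi_\eps,\psi_\eps)&=P+\eps\,\ell_4(\Pi)+o(\eps).\label{eq:e4}
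\end{align}
Moreover $\|r_\eps\|_{3/2}^2=o(\eps)$.
\end{lemma}

\begin{proof}
We will use that $x\cdot\nabla\Gamma_0=0$, and that $\Pi(x,x)$ has mean zero on every horizontal
circle centered on the $x_3$-axis.

We begin with \eqref{eq:e1}. Fix $\delta<r_0$. On $M\setminus B_\delta$ we have
$\eps^{-1/2}u_\eps\to a\Gamma$ in $C^1$, by \eqref{eq:decay}. Integrating by parts and using
\eqref{eq:metric} and \eqref{eq:green}, we find
\begin{align*}
\int_{M\setminus B_\delta}|\nabla\Gamma|^2+\frac{R_g}8\Gamma^2\,dv_g
&=-\int_{|x|=\delta}\Gamma\,g^{ij}\partial_i\Gamma\,\frac{x_j}{|x|}\sqrt{\det g}\,dS\\
&=\int_{|x|=\delta}\Big(\frac1{\delta^3}+\frac{A+\Gamma_0}{\delta^2}
+\frac{2x_3\Pi(x,x)}{\delta^5}+O(\delta^{-3/2})\Big)dS\\
&=\frac\omega\delta+\omega A+O(\delta^{1/2}).
\end{align*}
On $B_\delta$, by \eqref{eq:metric}, \eqref{eq:green} and \eqref{eq:bounds}, the integrand of
$Q(u_\eps)$ with respect to $dx$ is
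\[
|\nabla U_\eps|^2+\Big[2x_3\Pi(\nabla U_\eps,\nabla U_\eps)
+2a\sqrt\eps\,\nabla U_\eps\cdot\nabla\Gamma_0\Big]+O(\eps|x|^{-5/2}).
\]
The first term integrates to $\int_\Omega|\nabla U|^2-\omega a^2\eps/\delta+O(\eps^2/\delta^2)$, and
the last one to $O(\eps\delta^{1/2})$. The bracket integrates to
\[
\eps\int_{B_{\delta/\eps}}2x_3\Pi(\nabla U,\nabla U)+2a\nabla U\cdot\nabla\Gamma_0\,dx .
\]
At infinity this integrand equals $2a^2x_3\Pi(x,x)|x|^{-6}+O(|x|^{-4})$, and the leading term has
mean zero on hemispheres. So the integral converges, as $\eps\to0$, to a linear function
$\ell_1(\Pi)$ which does not depend on $\delta$. When the two regions are added, the terms
$\omega a^2\eps/\delta$ cancel. Dividing by $\eps$ and letting $\eps\to0$ and then $\delta\to0$, we
obtain \eqref{eq:e1}.

In \eqref{eq:e2}--\eqref{eq:e4} the region $M\setminus B_{r_0}$ contributes $O(\eps^2)$. So does the
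region $|x|>r_0/\eps$ in the leading Euclidean integrals. On $B_{r_0}$, by \eqref{eq:metric},
\eqref{eq:Dexp} and \eqref{eq:bounds},
\begin{align*}
u_\eps^4\,d\sigma_g&=\big(U_\eps^4+4a\sqrt\eps\,U_\eps^3H+O(\eps^2\varrho^{-2})\big)dx',\\
u_\eps^2|\psi_\eps|^2dv_g&=\big(U_\eps^2|\Psi_\eps|^2+2a\sqrt\eps\,U_\eps|\Psi_\eps|^2H
+O(\eps^3\varrho^{-4})\big)dx,\\
\langle D\psi_\eps,\psi_\eps\rangle dv_g&=\big(\langle D_0\Psi_\eps,\Psi_\eps\rangle
+\langle D_1\Psi_\eps,\Psi_\eps\rangle+O(\eps^2\varrho^{-3})\big)dx .
\end{align*}
Each remainder integrates to $O(\eps^2|\log\eps|)$. After rescaling, each middle term carries a
factor $\eps$. Moreover $H(\eps x)\to A+\Gamma_0(x)$ boundedly, and by \eqref{eq:decay} we have
$U^3\in L^1(\partial\Omega)$ and $U|\Psi|^2,\langle D_1\Psi,\Psi\rangle\in L^1(\Omega)$. Dominated
convergence gives \eqref{eq:e2}--\eqref{eq:e4}, with
\[
\ell_2=4a\int_{\partial\Omega}U^3\Gamma_0,\qquad\ell_3=2a\int_\Omega U|\Psi|^2\Gamma_0,\qquad
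\ell_4=\int_\Omega\langle D_1\Psi,\Psi\rangle .
\]

Finally, since $D_0\Psi_\eps=U_\eps^2\Psi_\eps$, on $B_{r_0}$ we have
\[
|r_\eps|\le C\big(|x||\nabla\Psi_\eps|+|\Psi_\eps|+(\sqrt\eps\,U_\eps+\eps)|\Psi_\eps|\big)
\le C\eps\varrho^{-2},
\]
and $|r_\eps|\le C\eps$ elsewhere. Hence $\|r_\eps\|_{3/2}\le C\eps|\log\eps|^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
By Lemma \ref{lem:exp} and \eqref{eq:flux},
\begin{equation}\label{eq:energy}
E^b(u_\eps,\psi_\eps)=c'-\tfrac12\omega a^2A\,\eps+\ell(\Pi)\,\eps+o(\eps),
\end{equation}
where the linear function $\ell$ depends only on $b$ and $(U,\Psi)$. Rotating the coordinates $x'$ by
a right angle replaces the trace-free matrix $\Pi$ by $-\Pi$, and does not change $\Gamma$ or $A$. We
keep the same pair $(U,\Psi)$, and choose among these two coordinate systems one in which
$\ell(\Pi)\le0$. It then suffices to prove that
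\begin{equation}\label{eq:level}
c_b(M)\le E^b(u_\eps,\psi_\eps)+o(\eps).
\end{equation}
This is a bound with an error quadratic in the residual, in the spirit of \cite[Section 3]{MM2}.

Suppose first that $\Psi\equiv0$. Then $P=0$ and $b>0$, and $Q(u_\eps)-b\beta(u_\eps)=O(\eps)$. By
\eqref{eq:esc},
\[
c_b(M)\le\frac{Q(u_\eps)^2}{4b\beta(u_\eps)}
=J_b(u_\eps)+\frac{(Q(u_\eps)-b\beta(u_\eps))^2}{4b\beta(u_\eps)}=E^b(u_\eps,0)+O(\eps^2).
\]

Suppose now that $\Psi\not\equiv0$, so that $P>0$. Let $d_\eps=(r_\eps,\psi_\eps)$. Then
$E^b(u_\eps,\psi_\eps)=J_b(u_\eps)+\frac12d_\eps$, and $d_\eps=O(\eps)$ by \eqref{eq:e3} and
\eqref{eq:e4}. For $\phi=u_\eps\psi_\eps$ we have $D^{-1}(u_\eps\phi)=\psi_\eps-D^{-1}r_\eps$. By the
symmetry of $D^{-1}$,
\[
(K_{u_\eps}\phi,\phi)=\|\phi\|_2^2-d_\eps+(D^{-1}r_\eps,r_\eps)=\|\phi\|_2^2-d_\eps+o(\eps).
\]
Thus $\kappa(T_\eps u_\eps)\ge1$ for some $T_\eps>0$ with $T_\eps^2=1+d_\eps/P+o(\eps)$. Since
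$Q(T_\eps u_\eps)-b\beta(T_\eps u_\eps)\to P>0$, we can apply \eqref{eq:F1} and \eqref{eq:F2} to get
\begin{align*}
c_b(M)\le J_b(T_\eps u_\eps)
&=J_b(u_\eps)+\tfrac12(T_\eps^2-1)\big(Q(u_\eps)-b\beta(u_\eps)\big)+O(\eps^2)\\
&=J_b(u_\eps)+\tfrac12d_\eps+o(\eps).
\end{align*}
This is \eqref{eq:level}.
\end{proof}

\subsection{Ground states on the hemisphere}
We can now construct the boundary bubbles.

\begin{proposition}\label{prop:hemi}
For every $b\in\R$ we have $c_b(\Sph^3_+)<c_b(\Sph^3)$, and \eqref{eq:sys} has a smooth ground state
on $\Sph^3_+$ with $u>0$.
\end{proposition}

\begin{proof}
Let $d$ be the distance from the pole of $\Sph^3_+$. The function
\[
\Gamma=\frac1{2\sin(d/2)}+\frac1{2\cos(d/2)}
\]
has the properties listed in Lemma \ref{lem:green} at this interior point, with $A=\frac12$. The
strict inequality follows from Proposition \ref{prop:test}, applied to the solution on $\Sph^3$
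described after \eqref{eq:models}.

Let $u_n\in\cN_b$ be a minimizing sequence, and let $\xi$ be a conformal diffeomorphism from
$\Sph^3_+$ onto the closed unit ball. We normalize $u_n$ by Hersch's center of mass argument. For
$|z|<1$ let $F_z$ be the hyperbolic translation of the ball with $F_z(0)=z$. The map
\[
z\longmapsto\|u_n\|_6^{-6}\int_{\Sph^3_+}(F_z\circ\xi)\,u_n^6\,dv_{g_0}
\]
extends continuously to the closed ball, as the identity on the boundary. So it has a zero. By
conformal invariance we can therefore assume that
\begin{equation}\label{eq:center}
\int_{\Sph^3_+}\xi\,u_n^6\,dv_{g_0}=0 .
\end{equation}
Suppose that $u_n\rightharpoonup0$ along a subsequence, and apply Proposition \ref{prop:conc} with
$c=c_b(\Sph^3_+)$. Since $c<c_b(\Sph^3)$, the point $p$ lies on the boundary, and then
$\mu(\Sph^3_+\setminus\{p\})=0$. By the Sobolev inequality, $u_n\to0$ in $L^6$ outside every
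neighborhood of $p$. As $|\xi(p)|=1$, \eqref{eq:center} forces $\|u_n\|_6\to0$. Hence
$\kappa(u_n)\to0$, and
\[
\beta(u_n)\le C\|u_n^4\|_{W^{1,1}}\le C\|u_n\|_6^3\|u_n\|_{H^1}\to0 .
\]
Since $Q(u_n)\ge1/C$, this contradicts $\theta_b(u_n)=1$. So a subsequence has a non-zero weak limit,
and we conclude by Lemma \ref{lem:dich} and Proposition \ref{prop:red}.
\end{proof}

\section{The strict Aubin-type inequality}\label{sec:aubin}

It remains to determine the sign of $A$. We use the following positive mass theorem
\cite[Theorem 1.1]{ABL}, in which compact boundary components are allowed. Let $(N,\hat g)$ be an
oriented three-manifold which, outside a compact set, has coordinates $y\in\R^3_+$, $|y|>R$, with
\[
|\hat g_{ij}-\delta_{ij}|+|y||\partial\hat g_{ij}|+|y|^2|\partial^2\hat g_{ij}|=O(|y|^{-s}),
\qquad s>\tfrac12 .
\]
Assume that its scalar curvature and its boundary mean curvature are non-negative and integrable.
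Then
\[
\mathfrak m=\lim_{r\to\infty}\Big(\int_{|y|=r}(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})
\frac{y_i}r+\int_{|y|=r,\ y_3=0}\ \sum_{\alpha=1}^2\hat g_{\alpha3}\frac{y_\alpha}r\Big)\ge0,
\]
and equality holds only if $(N,\hat g)$ is isometric to $\R^3_+$. When $N$ has no boundary, the same
statement, with $\R^3$ in place of $\R^3_+$ and without the second integral, is the theorem of
Schoen-Yau and Witten; see \cite{SY,W} and \cite[Section 10]{LP}.

\begin{lemma}\label{lem:mass}
Let $p\in\partial M$, or let $M$ be closed and $p\in M$. If $M$ is not conformally diffeomorphic to
the round model $M'$ of $p$, then $A>0$.
\end{lemma}

\begin{proof}
The metric $\hat g=\Gamma^4g$ on $M\setminus\{p\}$ is scalar-flat and has minimal boundary. In the
coordinates $y=x/|x|^2$, \eqref{eq:metric} and \eqref{eq:green} give
\[
\hat g_{ij}=\Big(1+\frac{4A}{|y|}\Big)\delta_{ij}+k_{ij}(y)+O(|y|^{-3/2}),
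\]
with the corresponding bounds on two derivatives. The tensor $k$ is homogeneous of degree $-1$. It
depends linearly on $\Pi$, and equivariantly with respect to rotations about the $y_3$-axis. Its
contribution to $\mathfrak m$ is therefore a rotation-invariant linear function of $\Pi$. This
function vanishes, because a rotation by a right angle sends $\Pi$ to $-\Pi$. Hence
$\mathfrak m=8\omega A$, and $A\ge0$.

If $A=0$, then $(M\setminus\{p\},\hat g)$ is isometric to $\Omega$, so $M\setminus\{p\}$ is
conformally diffeomorphic to $M'$ minus a point. By continuity, the Cotton tensor of $g$ vanishes on
all of $M$ and $\partial M$ is umbilic. So $p$ has a conformal chart with values in $\Omega$. By
Liouville's theorem the diffeomorphism is a M\"obius map in this chart. It thus extends to a conformal
diffeomorphism from $M$ to $M'$, against our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
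If $M$ is conformal to $\Sph^3_+$, equality holds by conformal invariance, since the hemisphere has a
unique spin structure and an orientation-reversing isometry. Otherwise, take any $p\in\partial M$.
Lemma \ref{lem:mass} gives $A>0$, and Proposition \ref{prop:hemi} gives a model solution with energy
$c_b(\Sph^3_+)$. By Proposition \ref{prop:test}, $c_b(M)<c_b(\Sph^3_+)$. The statement on $\tilde Y$
is the case $b=0$, by Lemma \ref{lem:Y} and \eqref{eq:models}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
i) In view of Proposition \ref{prop:hemi}, we can assume that $M$ is not conformal to the hemisphere.
Then $c_b(M)<c_b(\Sph^3_+)<c_b(\Sph^3)$. By Proposition \ref{prop:conc}, no minimizing sequence
converges weakly to zero. By Lemma \ref{lem:dich}, every minimizing sequence has a subsequence
converging in $H^1(M)$ to a minimizer. Proposition \ref{prop:red} gives the ground state.

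ii) Let $(u_n,\psi_n)$ be ground states. The functions $u_n$ are minimizers, so $u_n\to u$ in
$H^1(M)$ along a subsequence. By \eqref{eq:nehari}, the spinors $\phi_n=u_n\psi_n$ are bounded in
$L^2$. They satisfy $\phi_n=K_{u_n}\phi_n$, and $K_{u_n}$ converges in norm to the compact operator
$K_u$. So a further subsequence of $\phi_n$ converges in $L^2$, and then $\psi_n=D^{-1}(u_n\phi_n)$
converges in $H^{1/2}_+(\Sigma M)$. The limit is a ground state.

iii) By \eqref{eq:nehari}, a non-trivial solution with $\psi\equiv0$ can exist only if $b>0$. For
$b>0$, \eqref{eq:esc} and \eqref{eq:nehari} give
\begin{equation}\label{eq:scalar}
c_b(M)\le\frac{Y_\partial^2}{4b},\qquad
E^b(u,0)=\frac{Q(u)^2}{4b\beta(u)}\ge\frac{Y_\partial^2}{4b}
\quad\text{for every non-trivial solution }(u,0).
\end{equation}
Let $b_*$ be the supremum of the values of $b$ for which some ground state has $\psi\not\equiv0$. By
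definition, every ground state has $\psi\equiv0$ when $b>b_*$.

For $b\ge0$, \eqref{eq:F2} applied to the elements of $\cN_0$ gives
$c_b(M)\le c_0(M)=\tilde Y/2$. So, if $0<b<Y_\partial^2/(2\tilde Y)$, then \eqref{eq:scalar} shows
that no ground state has $\psi\equiv0$. By i), $b_*\ge Y_\partial^2/(2\tilde Y)$.

Now let $b>0$ and let $(u,\psi)$ be a ground state with $\psi\not\equiv0$. Then $\kappa(u)=1$, so
$Q(u)\ge\tilde Y$ by Lemma \ref{lem:Y}. By \eqref{eq:F1} and \eqref{eq:scalar},
$\tilde Y/4\le c_b(M)\le Y_\partial^2/(4b)$. This proves that $b_*\le Y_\partial^2/\tilde Y$.
Moreover, for $0<b'<b$ we have $u\in\cN_{b'}$, and \eqref{eq:F1} gives
\[
b'c_{b'}(M)\le b'J_{b'}(u)=bJ_b\big(\sqrt{b'/b}\;u\big)<bJ_b(u)\le\tfrac14Y_\partial^2 .
\]
By \eqref{eq:scalar}, every ground state for the parameter $b'$ has $\psi\not\equiv0$. Since $b$ can
be taken arbitrarily close to $b_*$, this holds for all $b'\in(0,b_*)$, and the proof is complete.
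\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
On the round sphere a ground state was given after \eqref{eq:models}. If $M$ is not conformal to the
sphere, Lemma \ref{lem:mass} and Proposition \ref{prop:test} give $c_0(M)<\frac98\pi^2$, that is,
$\tilde Y(M,[g])<\frac94\pi^2$. By Proposition \ref{prop:conc} and Lemma \ref{lem:dich}, $c_0(M)$ is
attained. Proposition \ref{prop:red} then gives a smooth ground state with $u>0$, and
$\psi\not\equiv0$ by \eqref{eq:nehari}.
\end{proof}

\end{document}
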